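\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rmks}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ab}{\overline{\mathcal{A}}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\Cl}{{\rm Cliff}}
\newcommand{\En}{{\rm En}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}
\title{Poincar\'e Duality in $KK$-theory for Loop Spaces and Hilbert Manifolds}
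\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\M$ be a Riemannian Hilbert manifold, and let $\A(\M)$ be the $C^*$-algebra of Gong--Wu--Yu and Takata which serves as its function algebra. Takata constructed Poincar\'e duality homomorphisms for this algebra, as the basis of an infinite-dimensional index theory. We prove that Poincar\'e duality is an isomorphism for the free loop space of every closed manifold. This holds both for the $K$-theory and for the $K$-homology of $\A(\M)$, with arbitrary separable coefficients, and equivariantly for compact Lie groups. The same is true for Sobolev mapping spaces in all dimensions, and for every $\M$ whose distance satisfies an asymptotic Pythagorean identity. As a result, these manifolds have a Dirac element, every $K$-homology class is determined by its symbol, and every index pairing has a cohomological formula.

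We also show that the duality fails in general. On any connected infinite-dimensional Hilbert manifold, an arbitrarily small conformal change of the metric makes the Bott class zero. In particular, there is a Hilbert--Hadamard manifold of pinched negative curvature which has no Dirac element.
\end{abstract}
\tableofcontents

\section{Introduction}

Takata's paper \cite{T1} belongs to a programme whose aim is an Atiyah--Singer theorem for infinite-dimensional manifolds, formulated in $KK$-theory. It points out two missing ingredients: a $C^*$-algebra of functions on the manifold, and a cohomological formula for the index. In finite dimensions the second is obtained from the first by Poincar\'e duality \cite{Kas}, which identifies analytic classes with topological ones.

A function algebra $\A(\M)$ has since been found. It was defined for Hilbert spaces in \cite{HKT}, for Hilbert--Hadamard spaces in \cite{GWY}, and for Hilbert manifolds in \cite{T2}, following a proposal of Yu. The subject of this paper is Poincar\'e duality for this algebra. We work in the following setting.

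\begin{asm}\label{setting}
$\M$ is a separable smooth Hilbert manifold with a strong Riemannian metric and distance $d$. A compact Lie group $G$ acts continuously on $\M$ by isometries. The algebra $\A(\M)$ is formed with a $G$-invariant radius function $\vep$ (Definition \ref{radius}); such a function always exists.
\end{asm}

\begin{rmk}
The orbits need not be differentiable. This matters for the rotation of $H^1$-loops.
\end{rmk}

Let $\Sa:=C_0(-1,1)$. The algebra $\A(\M)$ is generated by Bott homomorphisms $\beta_y:\Sa\to\A(\M)$, which depend continuously on $y\in\M$. For a separable $G$-$C^*$-algebra $B$, this family defines two maps
\begin{equation}\label{two maps}
\Phi:K^G_*(\M;B)\to K^G_{*+1}(\A(\M)\otimes B),\qquad
\sigma:KK^G_*(\A(\M),B)\to RK_G^{*+1}(\M;B).
\end{equation}
Here $K^G_*(\M;B)$ is $K$-homology with compact supports and $RK_G^*$ is representable $K$-theory. The map $\Phi$ sends a geometric cycle to its Gysin image, and $\sigma$ sends an abstract elliptic operator to its symbol. Let us recall the earlier results.

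\begin{fact}
$(1)$ For a Hilbert space, $\beta_y$ is an isomorphism in $K$-theory \cite{HKT,HK}. There is a version for Euclidean bundles \cite{Tro}.

$(2)$ A Hilbert--Hadamard space is \emph{admissible} if it is the closure of an increasing union of closed convex subsets which are finite-dimensional Riemannian manifolds. In that case $\beta_y$ is injective in $K$-theory \cite{GWY}. The authors of \cite{GWY} note that they do not know how to construct a Dirac element for curved spaces. In connection with a question of Gromov, they ask whether every complete, simply connected Hilbert manifold of non-positive curvature is admissible.

$(3)$ Takata introduced the symbol map in \cite{T2} and computed it on his index element for proper $LT$-spaces, leaving open whether it is an isomorphism. He applied it to free loop spaces in \cite{T3}. In \cite{T4} he constructed a Gysin homomorphism from geometric $K$-homology to $K_*(\A(\M))$, and showed that it is non-zero in certain cases.

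$(4)$ Dumitra\c{s}cu and Trout \cite{DT} proved a duality theorem for spin Fredholm manifolds. It concerns a different algebra, an inductive limit built from a chosen filtration.
\end{fact}

Our hypothesis for duality involves only the distance function. For a Hilbert space it is the familiar identity for weakly convergent sequences; compare \cite{Opi,BL}.

\begin{dfn}\label{pyth}
$\M$ is {\bf Pythagorean} if every bounded sequence in a component of $\M$ has a subsequence $(x_n)$ for which there are a point $x$ of that component and $s\geq0$ with
$$d(x_n,z)^2\longrightarrow d(x,z)^2+s^2\qquad\text{for all $z$ in that component.}$$
\end{dfn}

\begin{thm}[Main result]\label{main}
$(1)$ If $\M$ is Pythagorean, both maps in \eqref{two maps} are isomorphisms for every $B$.

$(2)$ Let $\Sigma$ and $N$ be closed Riemannian manifolds, and let $k>\frac12\dim\Sigma$ be an integer. The mapping space $H^k(\Sigma,N)$, with the metric $\sum_{j\leq k}\int_\Sigma|\nabla^jV|^2$, is Pythagorean. In particular $(1)$ applies to the free loop space $LN=H^1(S^1,N)$, with $G=O(2)\times{\rm Isom}(N)$.

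$(3)$ Let $(\M,g)$ be connected and infinite-dimensional, and let $o\in\M$, $l\in\bb{N}$ and $0<\eta<1$. There is a smooth function $\varphi$, supported in the $\eta$-ball about $o$ and with $\|\varphi\|_{C^l}<\eta$, such that for the metric $(1+\varphi)g$ and every radius function,
$$[\beta_y]=0\in KK(\Sa,\A(\M))\qquad\text{for all }y\in\M.$$
For this metric, with $G$ trivial and $B=\bb{C}$, $\Phi$ is not injective and $\sigma$ is not surjective.
\end{thm}

Thus every $S^1$-equivariant vector bundle on $LN$ is the symbol of exactly one equivariant $K$-homology class of $\A(LN)$. The trivial line bundle gives a Dirac element, and all index pairings are computed by the Atiyah--Singer formula (Corollary \ref{index}). No spin or string structure is needed. Applied to hyperbolic space, part $(3)$ shows that Dirac elements do not exist for Hilbert--Hadamard manifolds in general, and it answers the above question of \cite{GWY} negatively (Corollary \ref{hadamard}).

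\begin{rmk}
Let us state the limits of the result. The Dirac element is obtained as a $KK$-class, and we do not represent it by a differential operator. The manifolds of \cite{T1}, after Hilbert completion, are products of a complete finite-dimensional manifold and a Hilbert space, so they are Pythagorean. However, we treat equivariance only for compact groups, and not for $LT$.
\end{rmk}

Section 2 contains the definitions and the results which we quote. In Section 3 we treat open subsets of a Hilbert space, as the local model. Parts $(1)$, $(2)$ and $(3)$ of the main result are proved in Sections 4, 5 and 6 respectively, and these three sections can be read separately.

\begin{rmks}
$(1)$ As in \cite{GWY}, we forget gradings when we take $KK$-groups. Takata uses graded $KK$-theory, and we deduce the graded form of the theorem in Corollary \ref{graded}.

$(2)$ Distances are only taken within a component. All constructions for a disconnected $\M$ are made componentwise.
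\end{rmks}

\section{Preliminaries}

\subsection{The $C^*$-algebra $\A(\M)$}

Put $\rho:=\frac12d^2$. An open ball $\bb{B}(y,b)$ is {\bf normal} if the following hold.
\begin{itemize}
\item[(N1)] $\exp_y$ maps $\{|v|<b\}$ diffeomorphically onto $\bb{B}(y,b)$, and $d(y,\exp_yv)=|v|$ there. The differentials of this map and of its inverse $\log_y$ are bounded.
\item[(N2)] For some neighbourhood $\ca{N}$ of $y$, the function $\rho$ is smooth on $\bb{B}(y,b)\times\ca{N}$, with bounded covariant derivatives up to order three.
\end{itemize}
On a normal ball, $\rho(x,y)=\frac12|\log_yx|^2$ and $\nabla_y\rho(x,y)=-\log_yx$.

\begin{dfn}\label{radius}
A {\bf radius function} is a $\frac12$-Lipschitz function $\vep:\M\to(0,\infty)$, or the constant $\infty$, such that $\bb{B}(y,b)$ is normal whenever $b<2\vep(y)$.
\end{dfn}

Let $\nu(y)$ be the supremum of the radii of normal balls about $y$. It is locally bounded away from zero, by the inverse function theorem and the Gauss lemma. Hence $\vep(y):=\frac12\inf_z(\min\{\nu(z),1\}+d(y,z))$ is a radius function, invariant under all isometries. If $\M$ has bounded geometry, every small constant is a radius function. If it is also a Hadamard manifold, so is $\infty$.

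For $p=(x,t)\in\M\times[0,\infty)$, put
$$\E_p:=T_x\M\oplus t\bb{R},\qquad r_y(p):=\sqrt{d(x,y)^2+t^2},\qquad U(y,b):=\{r_y<b\}.$$
Here $t\bb{R}$ is $\bb{R}$ for $t>0$ and $0$ for $t=0$. On $U(y,2\vep(y))$ let
$$C_y(p):=\nabla(\tfrac12r_y^2)=(\nabla_x\rho(x,y),t)\in\E_p.$$
It is the final velocity of the radial geodesic from $(y,0)$ to $p$ in $\M\times\bb{R}$, and $|C_y|=r_y$. We regard it as an odd self-adjoint element of the complex Clifford $C^*$-algebra $\Cl(\E_p)$, with $C_y^2=r_y^2$.

\begin{dfn}[\cite{GWY,T2}]
For $0<r<\vep(y)$ and $f\in\Sa$, let $\beta^r_y(f):=f(C_y/r)$ on $U(y,r)$, extended by zero. The algebra $\A=\A(\M)$ is the $C^*$-subalgebra of $\prod_p\Cl(\E_p)$ generated by all the $\beta_y^r(f)$.
\end{dfn}

For constant $\vep$ this is the algebra of \cite{T2}, and for $\vep=\infty$ it is that of \cite{GWY}. We let $\vep$ vary so that no global curvature bound is needed.

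We grade $\Sa$ by even and odd functions, so that $\beta^r_y$ is a graded $*$-homomorphism. By (N2), $\beta^r_y(f)$ is norm-continuous in $(y,r)$. Hence $\A$ is separable, $G$ acts continuously on it, and the homotopy class $\beta_y$ of $\beta_y^r$ does not depend on $r$.

In order to keep track of gradings, we fix a continuous character $\chi:G\to\{\pm1\}$. When $\chi(g)=-1$, we compose the action of $g$ on $\A$ and on $\Sa$ with the grading automorphism. Put
$$\Ab:=\Sa\otimes\A.$$
Since $\chi\oplus\chi$ is a complex representation, its Thom class $\bo\in KK^G(\bb{C},\Sa\otimes\Sa)$ is invertible. For trivial $\chi$, the algebra $\Ab$ is the suspension of $\A$, which accounts for the shift in \eqref{two maps}.

We will use continuous fields \cite[Chapter 10]{Dix} in the following way. A family of real Hilbert spaces becomes a continuous field once we give local sections which are fibrewise total and have continuous inner products. The Clifford algebras then form a continuous field too, because the norm of a polynomial in finitely many vectors depends continuously on their Gram matrix. We write $\Gamma_0$ for continuous sections vanishing at infinity. A closed submodule of $\Gamma_0$ which is dense in each fibre is the whole of $\Gamma_0$.

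\subsection{Tools from $KK$-theory}

\begin{fact}\label{tools}
Let $G$ be a compact Lie group.

$(1)$ (\cite{Tho,MN}) The category $KK^G$ of separable $G$-$C^*$-algebras is universal for homotopy invariant, stable and split exact functors. It is triangulated and has countable direct sums, so idempotents split. An extension with nuclear quotient gives an exact triangle, and the limit of a sequence of nuclear algebras is its homotopy colimit. (The required completely positive liftings are made equivariant by averaging.) For a closed subgroup $G'$, we have $KK^G(A,C(G/G')\otimes B)\cong KK^{G'}(A,B)$ naturally.

$(2)$ (\cite{Kas,DEM}) For a finite $G$-CW complex $Z$, the algebra $C(Z)$ has a dual $P_Z$ in $KK^G$. In particular
$$KK^G_*(P_Z,B)\cong K^G_*(C(Z)\otimes B),\qquad KK^G_*(C(Z),B)\cong K^G_*(P_Z\otimes B).$$

$(3)$ (\cite{Phi}) Let $X$ be a $G$-CW complex exhausted by finite subcomplexes $Z_1\subseteq Z_2\subseteq\cdots$. The representable $K$-theory $RK_G^*(X;B):=RK^G_*(C(X,B))$ is a homological functor of $B\in KK^G$, and there is a natural exact sequence
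$$0\to{\varprojlim}^1K^G_{*+1}(C(Z_n)\otimes B)\to RK_G^*(X;B)\to\varprojlim K^G_*(C(Z_n)\otimes B)\to0.$$

$(4)$ (\cite[Section 2]{HKT}, \cite{HK}) Let $V$ be a finite-dimensional Euclidean $G$-space. The Bott homomorphism $f\mapsto f((v,t))$,
$$C_0(\bb{R})\to\Gamma_0\bigl(V\times[0,\infty),\Cl(V\oplus t\bb{R})\bigr)=C_0(\bb{R})\widehat{\otimes}C_0(V,\Cl(V)),$$
is a $KK^G$-equivalence, for any $\chi$. (The inverse asymptotic morphism and the homotopies in those papers are graded and $O(V)$-equivariant, and the algebras are nuclear.)
\end{fact}

Let $\ca{B}^G$ be the smallest triangulated subcategory of $KK^G$ which contains all the $C(G/G')$ and is closed under countable direct sums. It is closed under retracts, and induction maps $\ca{B}^{G'}$ into $\ca{B}^G$. Taking $B=P_{G/G'}$ shows that
\begin{equation}\label{detect}
K^G_*(C\otimes B)=0\text{ for all }B\quad\Longrightarrow\quad KK^G_*(A,C)=0\text{ for all }A\in\ca{B}^G.
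\end{equation}

\subsection{The two duality maps}

For a $G$-space $X$, let $K^G_*(X;B)$ be the limit of $KK^G_*(C(Z),B)$ over the finite subcomplexes $Z$ of a $G$-CW approximation of $X$, and similarly for pairs. This is an equivariant homology theory with compact supports. For trivial $G$ and $B=\bb{C}$, it is geometric $K$-homology \cite{BHS}. A finite $G$-CW complex has the $G'$-homotopy type of a finite $G'$-CW complex \cite{Ill}, so $K^G_*(X;C(G/G')\otimes B)=K_*^{G'}(X;B)$.

The fixed sets in $\M$ are separable submanifolds, so their homotopy groups are countable. Also, $G$ has countably many conjugacy classes of closed subgroups. Hence $\M$ has a countable $G$-CW approximation $X\to\M$, and we put $RK_G^*(\M;B):=RK^*_G(X;B)$.

\begin{dfn}
Let $f:Z\to\M$ be a $G$-map from a finite $G$-CW complex. For small $r$, the family $\beta^r_{f(z)}$ is an equivariant $*$-homomorphism $\beta_f:\Sa\to C(Z)\otimes\A$. Let
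$$\bo_f:=(\mathrm{id}\otimes\beta_f)_*\bo\in K_0^G(C(Z)\otimes\Ab).$$
In the same way, the variable radius $\min\{1,\vep/2\}$ gives a class $\bo_\M\in RK^0_G(\M;\Ab)$ with $f^*\bo_\M=\bo_f$. We define
\begin{align*}
\Phi&:K^G_*(\M;B)\to K^G_*(\Ab\otimes B),&\Phi(f_*\xi)&:=\bo_f\otimes_{C(Z)}\xi,\\
\sigma&:KK^G_*(\Ab,B)\to RK^*_G(\M;B),&\sigma(D)&:=D_*(\bo_\M).
\end{align*}
\end{dfn}

Both maps are natural in $B\in KK^G$. In particular they are $R(G)$-linear.

\section{Flat case}

Let $H$ be a separable real Hilbert space with an orthogonal $G$-action. Choose invariant finite-dimensional subspaces $V_1\subseteq V_2\subseteq\cdots$ with dense union, and let $\pi_n$ be the orthogonal projection onto $V_n$.

Let $\widehat{H}$ be $H\times[0,\infty)$ with the weakest topology in which $|v|^2+t^2$ and all the functions $\ip{v}{w}$, $w\in H$, are continuous. It is locally compact and metrizable, and $|v|^2+t^2$ is proper \cite{HK}. The spaces $H\oplus t\bb{R}$ form a continuous field over $\widehat{H}$, generated by the constant sections $w\in H$ and by the section $c(v,t):=(v,t)$.

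\begin{dfn}
A {\bf basic set} is a set of the form
$$U=\{(v,t)\in\widehat{H}\mid|v|^2+t^2<b^2,\ \pi_mv\in O\},$$
where $b<\infty$ and $O\subseteq V_m$ is open, convex and invariant.
\end{dfn}

Basic sets are open, and they are closed under finite intersections. Let $U$ be a non-empty one. By projecting and averaging, we find a $G$-fixed vector $w\in V_m$ with $(w,0)\in U$.

\begin{lem}\label{flat}
For small $r$, the map $f\mapsto f((c-w)/r)$ is a $KK^G$-equivalence from $\Sa$ to $\Gamma_0(U,\Cl(H\oplus t\bb{R}))$.
\end{lem}
\begin{proof}
This is the argument of \cite{HKT}, restricted to $U$. For $n\geq m$, put $U_n:=U\cap(V_n\times[0,\infty))$ and $A_n:=\Gamma_0(U_n,\Cl(V_n\oplus t\bb{R}))$. The map $(v,t)\mapsto(\pi_nv,|(v-\pi_nv,t)|)$ is a proper surjection $U\to U_n$. We pull back sections along it, sending the last unit vector to the direction of $(v-\pi_nv,t)$. This embeds the $A_n$ as an increasing sequence of subalgebras, and their union is dense by the Stone--Weierstrass theorem. Our homomorphism takes values in each $A_n$, where it is given by the same formula.

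A radial dilation about $(w,0)$ identifies $U_n$ with $V_n\times[0,\infty)$ equivariantly. We choose it to be a translation near $(w,0)$. By Fact \ref{tools}(4), $\Sa\to A_n$ is then an equivalence. Fact \ref{tools}(1) allows us to pass to the limit.
\end{proof}

In a chart of a curved manifold, the inner product varies from point to point. The next result says that this does no harm, provided that the variation is continuous on $\widehat{H}$.

\begin{pro}\label{deform}
Let $\ip{\cdot}{\cdot}_p$, $p=(v,t)\in U$, be an invariant family of inner products on $H\oplus t\bb{R}$, uniformly equivalent to the standard one. Suppose that all inner products among the constant sections and $c$ are continuous on $U$, and let $\E'$ be the resulting continuous field. Then for small $r$, the map $f\mapsto f((c-w)/r)$ is a $KK^G$-equivalence $\Sa\to\Gamma_0(U,\Cl(\E'))$.
\end{pro}
\begin{proof}
The inner products $(1-\lambda)\ip{\cdot}{\cdot}+\lambda\ip{\cdot}{\cdot}_p$ define a continuous field $\widetilde{\E}$ over $U\times[0,1]$. Let $\widetilde{\E}_n$ be the subfield generated by $V_n$ and $c$. Write $\widetilde{A}$ and $\widetilde{A}_n$ for the corresponding algebras $\Gamma_0$ of Clifford sections. The $\widetilde{A}_n$ are subhomogeneous, hence nuclear, and their union is dense in $\widetilde{A}$.

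Let $Q(p,\lambda)$ be the positive operator on $V_n$ which represents the inner product at $(p,\lambda)$. Let $N_\lambda(p)$ be the component of $c(p)$ orthogonal to $V_n$ for that inner product. Both are continuous. Moreover $N_\lambda$ vanishes exactly on $U\cap(V_n\times\{0\})$, independently of $\lambda$. Therefore
$$\xi\mapsto Q(p,\lambda)^{-1/2}\xi\quad(\xi\in V_n),\qquad N_0/|N_0|\mapsto N_\lambda/|N_\lambda|$$
is an equivariant isometry from the pull-back of $\widetilde{\E}_n|_{\lambda=0}$ onto $\widetilde{\E}_n$. It preserves continuous sections, since the image of $N_0$ is continuous off the common zero set and its norm tends to zero there. The same holds for its inverse.

Thus $\widetilde{A}_n\cong C([0,1])\otimes\widetilde{A}_n|_{\lambda=0}$. The kernel of the evaluation of $\widetilde{A}$ at $\lambda=0$, or at $\lambda=1$, is therefore a limit of equivariantly contractible nuclear algebras. So both evaluations are $KK^G$-equivalences.

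By uniform equivalence of the norms, $f\mapsto f((c-w)/r)$ maps $\Sa$ into $\widetilde{A}$ for small $r$. It is an equivalence at $\lambda=0$ by Lemma \ref{flat}, hence also at $\lambda=1$.
\end{proof}

\section{Pythagorean case}

Throughout this section $\M$ is Pythagorean.

\subsection{The structure of $\A(\M)$}

Let $\widehat{\M}$ be $\M\times[0,\infty)$ with the weakest topology in which all the $r_z$ are continuous. Let $Y:=\bigcup_yU(y,\vep(y))$, an open subset. The Lipschitz condition on $\vep$ gives
\begin{equation}\label{centre}
(x,t)\in Y\quad\Longrightarrow\quad t<2\vep(x).
\end{equation}

\begin{pro}\label{structure}
$(1)$ $\widehat{\M}$ is locally compact, metrizable and second countable. The sets $\{r_y\leq b\}$ are compact, and $G$ acts continuously.

$(2)$ Let $b<2\vep(y)$ and $H:=T_y\M$. Then $\kappa_y(x,t):=(\log_yx,t)$ is a homeomorphism from $U(y,b)$ onto $\{|v|^2+t^2<b^2\}\subseteq\widehat{H}$.

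$(3)$ The functions $\ip{C_y}{C_z}$ are continuous, and the $C_y$ make $\E$ a continuous field. Put $T_p:=(d\log_y)_x^*\oplus\mathrm{id}:H\oplus t\bb{R}\to\E_p$. Over $U(y,b)$, the field $\E$ is generated by the sections $T_pw$ for $w\in H$, together with $T_p\kappa_y(p)=C_y(p)$.

$(4)$ $\A=\Gamma_0(Y,\Cl(\E))$. Since its fibres are nuclear, $\A$ is nuclear.
\end{pro}
\begin{proof}
$(1)$ The function $z\mapsto r_z(x,t)$ has minimum $t$, attained only at $x$. So the $r_z$ separate points. As $|r_z-r_{z'}|\leq d(z,z')$, a countable dense set of $z$ defines the topology, and $r_z(gp)=r_{g^{-1}z}(p)$ is continuous in $(g,p)$. By Definition \ref{pyth}, a bounded sequence $(x_n,t_n)$ has a subsequence converging to $(x,(s^2+\lim t_n^2)^{1/2})$.

$(2)$ We use an elementary fact: if functions on an interval converge pointwise and have uniformly bounded second derivatives, then their first derivatives converge.

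Let $p_n=(x_n,t_n)\to p=(x,t)$ in $U(y,b)$. By (N2), this fact applies to $h\mapsto\frac12r_{\exp_yhw}(p_n)^2$ near $h=0$. It gives $\ip{\log_yx_n}{w}\to\ip{\log_yx}{w}$. Also $|\kappa_y|=r_y$. So $\kappa_y$ is a continuous bijection, and it is proper by $(1)$.

$(3)$ Let $p_n\to p$ in $U(y,b)\cap U(z,b')$, where $b'<2\vep(z)$. Consider the geodesics $p_n(\tau):=\kappa_y^{-1}(\tau\kappa_y(p_n))$, and define $p(\tau)$ likewise. For $n$ large and $\tau$ in a fixed interval about $1$, they stay in both sets. By $(2)$, $p_n(\tau)\to p(\tau)$. The functions $\frac12r_z(p_n(\tau))^2$ have bounded second derivatives by (N2), so their derivatives at $\tau=1$ converge. These derivatives are $\ip{C_y}{C_z}(p_n)$.

Next, $T_pw$ is the gradient of $x\mapsto\ip{\log_yx}{w}$. By (N2),
\begin{equation}\label{difference}
T_pw=\lim_{h\to0}\frac{C_y(p)-C_{\exp_yhw}(p)}{h}\qquad\text{uniformly on }U(y,b).
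\end{equation}
The identity $\rho(x,y)=\frac12|\log_yx|^2$ gives $T_p\kappa_y(p)=C_y(p)$. Since $T_p$ is invertible, these sections span $\E_p$. This proves both that the $C_z$ with $z$ near $y$ are total, and the last assertion.

$(4)$ The generators lie in $\Gamma_0(Y,\Cl(\E))$ by $(1)$ and $(3)$. The even ones are the functions $f(r_y/r)$, which have no common zero on $Y$. Suppose that they all agree at $p\in U(y,\vep(y))$ and at $p'$. Then $r_z(p)=r_z(p')$ for $z$ near $y$, and differentiation in $z$ gives $p=p'$. So $C_0(Y)\subseteq\A$. By \eqref{difference}, $\A$ is dense in every fibre.
\end{proof}

\subsection{The local duality map}

\begin{dfn}
A {\bf lower set} is an invariant open set $U\subseteq Y$ such that $(x,t)\in U$ implies $\{x\}\times[0,t]\subseteq U$. We put
$$U_0:=\{x\in\M\mid(x,0)\in U\},\qquad\A(U):=\Gamma_0(U,\Cl(\E)),\qquad\Ab(U):=\Sa\otimes\A(U).$$
\end{dfn}

The set $Y$ itself is a lower set, with $Y_0=\M$. A lower set $U$ is also open for the product metric. So if $f:Z\to U_0$ is a map from a finite complex, then $U(f(z),r)\subseteq U$ for all $z$ when $r$ is small, and $\beta_f$ takes values in $C(Z)\otimes\A(U)$. We obtain maps
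$$\Phi_U:K^G_*(U_0;B)\to K^G_*(\Ab(U)\otimes B),$$
natural in $U$ and $B$. We call $U$ {\bf good} if $\Ab(U)\in\ca{B}^G$ and $\Phi_U$ is an isomorphism for all $B$.

\begin{lem}\label{basic good}
Let $y$ be a fixed point of $G$ and $b<2\vep(y)$. A lower set $U\subseteq U(y,b)$ for which $\kappa_y(U)$ is basic is good.
\end{lem}
\begin{proof}
We may assume $U\neq\emptyset$. Choose $w$ as in Section 3, and put $z:=\exp_yw$. Since $\log_y(U_0)$ is convex, $U_0$ contracts equivariantly to $z$. It therefore suffices to show that $\beta_z:\Sa\to\A(U)$ is a $KK^G$-equivalence.

By (N1) and Proposition \ref{structure}, the inner products $\ip{T_p\,\cdot}{T_p\,\cdot}$ satisfy the hypotheses of Proposition \ref{deform}, and $T$ identifies $\E'$ with $\E$. Hence $f\mapsto f(W/r)$ is an equivalence $\Sa\to\A(U)$ for small $r$, where
$$W:=T(c-w)=\nabla\bigl(\tfrac12|\log_yx-w|^2+\tfrac12t^2\bigr).$$
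The function in parentheses has a non-degenerate minimum at $(z,0)$. So there are $a,\delta>0$ with $U(z,a)\subseteq U$, $a<\vep(z)$ and $\ip{W}{C_z}\geq\delta r_z^2$ on $U(z,a)$. There the fields $W_\lambda:=(1-\lambda)W+\lambda C_z$ satisfy $|W_\lambda|\geq\min\{\delta,1\}\,r_z$.

By (N1), $|W|$ is bounded away from zero on $U\setminus U(z,a/2)$. For small $r$, the maps $f\mapsto f(W_\lambda/r)$, extended by zero from $U(z,a)$, thus form an equivariant homotopy from our equivalence to $\beta_z^r$.
\end{proof}

\begin{lem}\label{gluing}
If a family of good sets is closed under finite intersections, then its union is good.
\end{lem}
\begin{proof}
We first construct $\Phi$ for a pair of lower sets $U'\subseteq U$. Write $A:=\Ab(U)$ and $A':=\Ab(U')$, and let $f:(Z,Z')\to(U_0,U'_0)$ be a map from a finite $G$-CW pair. For small $r$, the class $\bo_f$ comes from the algebra
$$R:=\{a\in C(Z,A)\mid a(Z')\subseteq A'\}.$$
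The quotient of $R$ by the ideal $I:=C_0(Z\setminus Z')\otimes A'$ is
$$\bigl(C_0(Z\setminus Z')\otimes A/A'\bigr)\oplus\bigl(C(Z')\otimes A'\bigr).$$
Let $(\bo'',\bo')$ be the image of our class; then $\bo'=\bo_{f|Z'}$. The product with $\bo''$ defines a map
$$K^G_*(U_0,U_0';B)\to K^G_*(A/A'\otimes B).$$
Since $(\bo'',\bo')$ lifts to $R$, we have $\partial\bo''+\partial\bo'=0$ in $K_1^G(I)$. Multiplying by $\xi\in KK^G_*(C_0(Z\setminus Z'),B)$ gives $\partial(\bo''\otimes\xi)=\pm\bo'\otimes\partial\xi$. So $\Phi$ maps the exact sequence of $(U_0,U_0')$ to that of $0\to A'\to A\to A/A'\to0$, commuting up to sign.

Now let $U'$, $U''$ and $U'\cap U''$ be good. By the five lemma, the relative map for $(U'',U'\cap U'')$ is an isomorphism. By excision it is also the relative map for $(U'\cup U'',U')$. So $\Phi_{U'\cup U''}$ is an isomorphism. The same two extensions show that $\Ab(U'\cup U'')\in\ca{B}^G$.

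By induction, finite unions of members of the family are good. Increasing unions of sequences of good sets are good, by continuity of both sides and Fact \ref{tools}(1). Since $Y$ is second countable, the lemma follows.
\end{proof}

\subsection{The $K$-theory of $\A(\M)$}

\begin{thm}\label{K-theory}
Every lower set is good. In particular $\Ab\in\ca{B}^G$, and $\Phi$ is an isomorphism for all $B$.
\end{thm}
\begin{proof}
A compact Lie group has no infinite descending chain of closed subgroups. So we may assume the theorem for all proper closed subgroups of $G$. Let $U$ be a lower set. We consider three cases.

\medskip\noindent
\underline{$(a)$ $U$ contains no fixed point.} Since the orbits need not be smooth, we avoid slices and use the Euler class argument of \cite{Seg}.

Suppose first that there is a $G$-map from $U$ to the unit sphere $S(V)$ of a finite-dimensional complex representation with $V^G=0$. The sphere is built from finitely many cells of type $G/G'$ with $G'\neq G$. By the inductive hypothesis and Fact \ref{tools}(1), $C(S(V))\otimes\Ab(U)$ lies in $\ca{B}^G$, and $\Phi_U$ is an isomorphism for the coefficients $C(S(V))\otimes B$.

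The Thom isomorphism gives an exact triangle
$$\bb{C}\xrightarrow{\,e_V\,}\bb{C}\to C(S(V))\to\bb{C}[1],\qquad e_V\in R(G).$$
The map $\Ab(U)\to C(S(V))\otimes\Ab(U)$ has a left inverse, given by multiplication. Hence $\Ab(U)\in\ca{B}^G$, and $e_V$ acts as zero on $\Ab(U)$. In the same way $e_V$ acts as zero on $C(Z)$ for every $Z\to U_0$. Let $h_*(B)$ denote either the source or the target of $\Phi_U$. We get exact sequences
$$0\to h_*(B)\to h_*(C(S(V))\otimes B)\to h_{*-1}(B)\to0,$$
and $\Phi_U$ is bijective on the middle terms. It is therefore injective on the left and surjective on the right, in both degrees. So $U$ is good.

In general, the lower subsets of $U$ which admit such a map are closed under intersections. By Lemma \ref{gluing}, it remains to see that they cover $U$. Let $(x,t)\in U$. As $G_x\neq G$, some non-trivial irreducible representation $V$ has a non-zero $G_x$-fixed vector. This gives a $G$-map from the compact set $Gx\times[0,t]$ to $V\setminus\{0\}$. Extend it to a $G$-map $U\to V$ by the Tietze theorem and averaging. Let $O$ be the set where the extension is non-zero, and put
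$$O^-:=\{(x',t')\mid\{x'\}\times[0,t']\subseteq O\}.$$
It contains $(x,t)$, and we must show that it is open.

If not, there are $(x_n,t_n)\to(x',t')\in O^-$ and $s_n\leq t_n$ with $(x_n,s_n)\notin O$. We may assume that $(x_n,s_n)$ converges to some $(x'',s)\notin O$. The difference $r_z(x',t')^2-r_z(x'',s)^2=\lim(t_n^2-s_n^2)$ is non-negative and independent of $z$. Comparing minima in $z$ gives $x''=x'$ and $s\leq t'$, a contradiction.

\medskip\noindent
\underline{$(b)$ $U\subseteq U(y,b)$ for a fixed point $y$ and $b<2\vep(y)$.} We identify $U$ with $\kappa_y(U)\subseteq\widehat{H}$. Let $(v,t)\in U$ be a fixed point. The compact sets
$$\{(v',t')\mid|v'|^2+t'^2\leq|v|^2+t^2+1/n,\ |\pi_n(v'-v)|\leq1/n\}$$
decrease to $\{v\}\times[0,t]$, so they lie in $U$ for large $n$. With strict inequalities they are basic sets containing $(v,t)$.

Thus the union $U'$ of the basic subsets of $U$ contains all the fixed points of $U$. It is good by Lemmas \ref{basic good} and \ref{gluing}. The set $U''$ of non-fixed points of $U$ is a lower set, and $U''$ and $U'\cap U''$ are good by $(a)$. So $U=U'\cup U''$ is good.

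\medskip\noindent
\underline{$(c)$ General $U$.} The lower subsets of $U$ of type $(a)$ or $(b)$ are closed under intersections, and they cover $U$ by \eqref{centre}. We apply Lemma \ref{gluing} once more.
\end{proof}

\subsection{The $K$-homology of $\A(\M)$ and the index formula}

\begin{lem}\label{represent}
There are $P\in KK^G$ and $u\in RK_G^0(\M;P)$ such that $D\mapsto D_*u$ is an isomorphism $KK^G_*(P,B)\to RK^*_G(\M;B)$ for all $B$. The product with $u$ is an isomorphism $K^G_*(\M;B)\to K^G_*(P\otimes B)$.
\end{lem}
\begin{proof}
Exhaust the approximation $X$ by finite subcomplexes $Z_n$. Let $Q:=\bigoplus P_{Z_n}$, let $s:=\mathrm{id}-\mathrm{shift}:Q\to Q$, and put $F:=RK_G^0(\M;-)$. Fact \ref{tools} gives a natural exact sequence
\begin{equation}\label{milnor}
KK^G_1(Q,B)\xrightarrow{s^*}KK^G_1(Q,B)\to F(B)\to KK^G(Q,B)\xrightarrow{s^*}KK^G(Q,B).
\end{equation}

We use an argument of Freyd \cite{Fre}. Call a functor finitely presented if it is the cokernel of a map $q^*:KK^G(Q_1,-)\to KK^G(Q_0,-)$. Completing $s$ to a triangle shows that the kernel of $s^*$ is finitely presented, as is its cokernel. Representable functors are projective, so the extension $F$ is finitely presented by the horseshoe lemma.

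Let $q:Q_0\to Q_1$ present $F$, with generator $a\in F(Q_0)$, and complete it to a triangle $Q'\xrightarrow{i}Q_0\xrightarrow{q}Q_1$. Then $i^*$ embeds $F$ in $KK^G(Q',-)$. Since $q_*a=0$ and $F$ is homological, $a=i_*a'$ for some $a'\in F(Q')$. This element defines a retraction of the embedding. As idempotents split, $F$ is represented by some pair $(P,u)$.

By the Yoneda lemma, \eqref{milnor} comes from a sequence
\begin{equation}\label{telescope}
Q\xrightarrow{s}Q\to P\to Q[1]\xrightarrow{s[1]}Q[1].
\end{equation}
It stays exact under every homological functor $h$. Indeed, let $\alpha,\alpha'$ be consecutive arrows, and let $\gamma$ be the map to the cone of $\alpha$. Since $\gamma\alpha=0$, exactness of \eqref{milnor} shows that $\gamma$ factors through $\alpha'$. So $\ker h(\alpha')\subseteq\ker h(\gamma)={\rm im}\,h(\alpha)$.

For $h=K^G_*(-\otimes B)$, the map $h(s)$ is injective with cokernel $\varinjlim KK^G_*(C(Z_n),B)$. This proves the second assertion.
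\end{proof}

The next theorem completes the proof of Theorem \ref{main}(1).

\begin{thm}\label{K-homology}
$\sigma$ is an isomorphism for all $B$.
\end{thm}
\begin{proof}
Let $\phi\in KK^G(P,\Ab)$ satisfy $\phi_*u=\bo_\M$, and let $C$ be its cone. Under Lemma \ref{represent}, $\Phi$ becomes $\phi_*$ and $\sigma$ becomes $\phi^*$. By Theorem \ref{K-theory}, $K^G_*(C\otimes B)=0$ for all $B$. Then $KK^G_*(\Ab,C)=0$ by \eqref{detect}, and $KK^G_*(P,C)=RK^*_G(\M;C)=0$ by Fact \ref{tools}(3). Hence $KK^G(C,C)=0$, and $\phi$ is invertible.
\end{proof}

\begin{cor}\label{index}
$(1)$ There is a unique class $[d_\M]\in KK^G(\Ab,\bb{C})\cong KK^G(\A,\Sa)$ with symbol $1$. It satisfies $[\beta_y]\otimes_\A[d_\M]=1$ in $KK^{G_y}(\Sa,\Sa)$ for all $y$.

$(2)$ Let $G$ be trivial. Every $a\in K_0(\Ab)$ is the image under $\Phi$ of a cycle $(Z,E,f)$, where $Z$ is a closed even-dimensional $Spin^c$-manifold, $E$ is a vector bundle on $Z$, and $f:Z\to\M$. For every $D\in KK(\Ab,\bb{C})$,
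$$a\otimes_{\Ab}D=\int_Z{\rm ch}(E)\,{\rm ch}(f^*\sigma(D))\,{\rm Td}(Z).$$
\end{cor}
\begin{proof}
Part $(1)$ is immediate from Theorem \ref{K-homology}. In $(2)$, the cycle exists by Theorem \ref{K-theory} and \cite{BHS}. Let $\xi$ be the class of the Dirac operator on $Z$ twisted by $E$. Then
$$a\otimes D=(\bo_f\otimes_{\Ab}D)\otimes_{C(Z)}\xi=f^*\sigma(D)\otimes_{C(Z)}\xi,$$
and the Atiyah--Singer theorem computes the last expression.
\end{proof}

Let us translate the result to graded $KK$-theory. There the extension
$$0\to C_0(0,1)\otimes\Cl(\bb{R})\to\Sa\to\bb{C}\to0$$
shows that $\Sa$ is equivalent to $\bb{C}\oplus\bb{C}$.

\begin{cor}\label{graded}
Let $\chi$ be trivial, and give $P$ the trivial grading. In graded $KK^G$-theory there is an equivalence $\A\cong\Sa\widehat{\otimes}P$ which takes $[\beta_f]$ to $1_\Sa\otimes f^*u$ for every $f:Z\to\M$. Consequently, in graded $K$-theory,
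$$KK(\bb{C},\Sa)\otimes_{\bb{Z}}K^G_*(\M)\to K^G_*(\A),\qquad e\otimes f_*\xi\mapsto e\otimes_\Sa[\beta_f]\otimes_{C(Z)}\xi$$
is an isomorphism. Also, for each $E\in RK_G^0(\M)$ there is a graded class $D_E\in KK^G(\A,\Sa)$ with $[\beta_f]\otimes_\A D_E=1_\Sa\otimes f^*E$ for all $f$.
\end{cor}
\begin{proof}
Let $\widehat{G}:=G\times\bb{Z}_2$, with the second projection as its character. Let $\bb{Z}_2$ act trivially on $\M$ and on $P$. Theorem \ref{K-homology} for $\widehat{G}$ gives $\psi\in KK^{\widehat{G}}(\Ab,P)$ with $\psi_*\bo_\M=u$.

For a $\widehat{G}$-algebra $B$, apply the homological functor $K^{\widehat{G}}_*(-\otimes B)$ to \eqref{telescope}. With Theorem \ref{K-theory}, this shows that $\psi$ induces isomorphisms on these groups. We have $P\in\ca{B}^G$ by the proof of Theorem \ref{K-homology}, so the cone of $\psi$ lies in $\ca{B}^{\widehat{G}}$. By \eqref{detect}, $\psi$ is invertible. Since $\Sa$ is invertible for the tensor product, $\psi$ corresponds to a $KK^{\widehat{G}}$-equivalence $\A\to\Sa\otimes P$ taking $[\beta_f]$ to $1_\Sa\otimes f^*u$.

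Regarding a $\bb{Z}_2$-action as a grading is a homotopy invariant, stable and split exact functor to graded $KK^G$-theory. By Fact \ref{tools}(1) it factors through $KK^{\widehat{G}}$, compatibly with tensor products by trivially graded algebras. This gives the graded equivalence, and Lemma \ref{represent} gives the two consequences.
\end{proof}

In particular, the Gysin homomorphism $K_*(\M)\to K_*(\A)$ attached to any primitive $e\in KK(\bb{C},\Sa)\cong\bb{Z}^2$ is split injective. The class $[b_+]$ of \cite{T4} is primitive, since its evaluation at $0$ is $1$.

\section{Loop spaces and mapping spaces}

In this section we prove Theorem \ref{main}(2). The idea is that a highly oscillating part of a map is moved most cheaply by pointwise parallel transport, which preserves its top order norm.

\subsection{The Sobolev metric}

Embed $N$ isometrically in $\bb{R}^q$. Let $\varpi$ be the nearest point retraction of a tubular neighbourhood onto $N$. For $p\in N$, its differential $\Pi(p)$ is the orthogonal projection onto $T_pN$. Put $m:=\dim\Sigma$ and
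$$E:=H^k(\Sigma,\bb{R}^q),\qquad\M:=\{x\in E\mid x(\Sigma)\subseteq N\}.$$
Then $\M$ is a smooth submanifold of $E$ \cite{Eli}, and it is closed under weak limits of sequences.

Let $D$ be the covariant derivative of $\Sigma$ on $\bb{R}^q$-valued tensors. The connection on $x^*TN$ is $\nabla=\Pi(x)D$. So the metric is $\|V\|_x=\|L_xV\|$, where
$$L_xV:=\bigl((\Pi(x)D)^jV\bigr)_{0\leq j\leq k}\in\ca{L}:=\bigoplus_{j=0}^kL^2(\Sigma,(T^*\Sigma)^{\otimes j}\otimes\bb{R}^q).$$
We use this formula for all $V\in E$, tangent or not.

Fix a real number $k'$ with $\max\{k-1,\frac k2+\frac m4\}<k'<k$. The inclusion $H^k\subset H^{k'}$ is compact, and $H^{k'}\subset C^0$. By the Sobolev and H\"older inequalities,
\begin{equation}\label{product}
\|D^{a_1}u_1\otimes\cdots\otimes D^{a_l}u_l\|_{L^2}\leq C\prod\|u_i\|_{H^{k'}}\qquad\text{if all }a_i\leq k-1\text{ and }\textstyle\sum a_i\leq k.
\end{equation}
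Indeed, the sum of the positive numbers among the $\frac12-\frac{k'-a_i}{m}$ is less than $\frac12$.

\begin{lem}\label{sobolev}
$(1)$ $L_x=\Pi(x)D^k+K_x$, where $K_x:H^{k'}\to\ca{L}$ is bounded and depends norm-continuously on $x\in\M$ for the $H^{k'}$-topology. In particular $K_x$ is compact on $E$.

$(2)$ If $y_n\to y$ weakly in $E$, with $y_n\in\M$, then $(1-\Pi(y))D^k(y_n-y)\to0$ in $L^2$.

$(3)$ $\|V\|_E\leq C(1+\|x\|_E)\|V\|_x$ for $V\in T_x\M$. Hence $d$-bounded sets are bounded in $E$.
\end{lem}
\begin{proof}
$(1)$ Expand $(\Pi(x)D)^jV$. The first derivative always falls on $V$. So every term other than $\Pi(x)D^kV$ is a smooth function of $x$ times a product of the type \eqref{product}.

$(2)$ Differentiate $Dy=\Pi(y)Dy$ a further $k-1$ times. This expresses $(1-\Pi(y))D^ky$ by products of the type \eqref{product}, so it is continuous for the $H^{k'}$-topology. Moreover $\Pi(y_n)\to\Pi(y)$ uniformly.

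$(3)$ Apply the first order Sobolev inequality to the functions $|\nabla^bV|$, for $b=k-1,\dots,0$. Since $2k>m$, Kato's inequality gives $\|\nabla^bV\|_{L^{2k/b}}\leq C\|V\|_x$, with $C$ independent of $x$. Since $N$ is bounded, the Gagliardo--Nirenberg inequality gives $\|D^ax\|_{L^{2k/a}}\leq C\|x\|_E^{a/k}$.

By the Gauss formula, $D^jV$ is a sum of smooth functions of $x$ times $D^{a_1}x\otimes\cdots\otimes D^{a_l}x\otimes\nabla^bV$, where $\sum a_i+b=j$. H\"older's inequality now gives the estimate. It implies that $\log(1+\|x\|_E)$ is Lipschitz for $d$.
\end{proof}

For an $H^1$-path $c:[0,1]\to\M$, put $\En(c):=\int_0^1\|L_c\dot c\|^2d\tau$. Then $d^2$ is the infimum of $\En$, taken over $H^1$-paths or over smooth paths.

Suppose that paths $c_n$ in $\M$ converge to $c$ weakly in $H^1([0,1],E)$, and put $\eta_n:=c_n-c$. By the Arzel\`a--Ascoli theorem, $c_n\to c$ uniformly with values in $H^{k'}$. So $L_{c_n}\to L_c$ in operator norm, uniformly in $\tau$. Since $\dot\eta_n\to0$ weakly,
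\begin{equation}\label{energy}
\En(c_n)=\En(c)+\int_0^1\|L_c\dot\eta_n\|^2d\tau+o(1).
\end{equation}

\subsection{The Pythagorean identity}

By Lemma \ref{sobolev}(3), every bounded sequence has a subsequence to which the following theorem applies. Its limit lies in the same component, by uniform convergence. So the theorem implies Theorem \ref{main}(2).

\begin{thm}
Let $x_n\in\M$ converge weakly in $E$ to $x$. Put $\xi_n:=x_n-x$, and suppose that $\|D^k\xi_n\|_{L^2}\to s$. Then $d(x_n,z)^2\to d(x,z)^2+s^2$ for all $z$ in the component of $x$.
\end{thm}
\begin{proof}
Along a path $c$ we write $\Pi=\Pi(c(\tau))$. Note that $\Pi\dot\Pi\Pi=0$. By Lemma \ref{sobolev}(2), $\|\Pi(x)D^k\xi_n\|\to s$.

\medskip\noindent
\underline{Upper bound.} Let $c$ be a smooth path from $z$ to $x$. Solve
$$\dot\Theta=[\dot\Pi,\Pi]\Theta,\qquad\Theta(1)=1$$
in the Banach algebra of matrix-valued $H^k$-functions. Then $\Theta$ is pointwise orthogonal and $\Pi\Theta=\Theta\Pi(x)$. Consequently $\Pi\,\partial_\tau(\Pi\Theta)=\Pi[\dot\Pi,\Pi]\Pi\Theta=0$.

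For large $n$, the path $c_n:=\varpi(c+\tau\Theta\xi_n)$ joins $z$ to $x_n$ in $\M$. We have $\eta_n=Q_n\xi_n$, where
$$Q_n:=\tau\int_0^1d\varpi(c+\lambda\tau\Theta\xi_n)\,d\lambda\cdot\Theta.$$
The $Q_n$ are bounded in $C^1([0,1],H^k)$, and they converge to $\tau\Pi\Theta$ in $C^1([0,1],C^0)$. So $\eta_n$ is bounded in $C^1([0,1],E)$ and tends to $0$ in $C^1([0,1],H^{k'})$. Thus \eqref{energy} applies, and $K_c\dot\eta_n\to0$.

In the expansion of $D^k(\dot Q_n\xi_n)$, every term except $\dot Q_nD^k\xi_n$ tends to $0$. This follows from \eqref{product} and the uniform convergence of $\xi_n$. Therefore, uniformly in $\tau$,
$$L_c\dot\eta_n=\Pi\,\partial_\tau(\tau\Pi\Theta)D^k\xi_n+o(1)=\Theta\Pi(x)D^k\xi_n+o(1).$$
Hence $\En(c_n)\to\En(c)+s^2$. Taking the infimum over $c$ gives $\limsup d(x_n,z)^2\leq d(x,z)^2+s^2$.

\medskip\noindent
\underline{Lower bound.} Pass to a subsequence along which $d(x_n,z)$ tends to its lower limit. Choose paths $c_n$ from $z$ to $x_n$ with $\En(c_n)\leq d(x_n,z)^2+1/n$. By Lemma \ref{sobolev}(3) they are bounded in $H^1([0,1],E)$. So we may assume that they converge weakly to a path $c$ in $\M$ from $z$ to $x$.

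Put $w_n:=\Pi D^k\eta_n$, regarded in the top summand of $\ca{L}$. These paths are uniformly bounded, and $w_n(\tau)\to0$ weakly for each $\tau$. Also $w_n(0)=0$ and $\|w_n(1)\|\to s$. Using $\Pi\dot\Pi\Pi=0$, we find
$$\tfrac12\partial_\tau\|w_n\|^2=\ip{w_n}{L_c\dot\eta_n}-\ip{K_c^*w_n}{\dot\eta_n}_E+\ip{w_n}{\dot\Pi(1-\Pi)D^k\eta_n}.$$
By Lemma \ref{sobolev}(1) and (2), the norms of $K_c^*w_n$ and $(1-\Pi)D^k\eta_n$ tend to $0$ pointwise and boundedly. So the last two terms tend to $0$ in $L^1[0,1]$. For some $\delta_n\to0$ we thus have
$$\|w_n(\tau)\|^2\leq\delta_n+2\int_0^\tau\|w_n\|\,\|L_c\dot\eta_n\|.$$
Differentiating the square root of the right hand side gives $\|w_n(1)\|\leq\sqrt{\delta_n}+\int_0^1\|L_c\dot\eta_n\|$. Hence $\liminf\int_0^1\|L_c\dot\eta_n\|^2\geq s^2$. Now \eqref{energy} yields
$$\liminf d(x_n,z)^2\geq\En(c)+s^2\geq d(x,z)^2+s^2.$$
\end{proof}

\section{General case: vanishing of the Bott class}

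We prove Theorem \ref{main}(3) in two steps. First we find a vector field on a Hilbert space which violates the Poincar\'e--Hopf theorem and is built from six functions and their gradients. Then we perturb the metric so that these functions can be read off from the distance.

\subsection{A vector field with two sources}

The construction pushes a zero to infinity along a bounded curve. This device is familiar from the Lipschitz contraction of the Hilbert sphere \cite{BS}. What we need in addition is the finite expression by gradients.

\begin{lem}\label{sources}
Let $H'$ be an infinite-dimensional separable real Hilbert space. There are smooth functions $h_1,\dots,h_6$ on $H'$, bounded together with all their derivatives, and a point $p$ with $|p|=3$, such that $K:=\sum_{i=1}^3h_i\nabla h_{3+i}$ satisfies:
\begin{itemize}
\item $K(x)=0$ for $|x|\leq1$;
\item $x+K(x)=x-p+O(|x-p|^2)$ near $p$;
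\item $|x+K(x)|$ is bounded away from zero outside any neighbourhood of $\{0,p\}$.
\end{itemize}
\end{lem}
\begin{proof}
The translates of a Gaussian in $L^2(\bb{R})\cong H'$ give a curve $\gamma$ with $\ip{\gamma(s)}{\gamma(s')}=e^{-(s-s')^2/2}$. All its derivatives are bounded, $|\gamma'|=1$ and $|\gamma''|=\sqrt3$. Moreover $\gamma(s)\to0$ weakly as $|s|\to\infty$. Let
$$\ca{T}:=\{a\gamma(s)+n\mid1<a<5,\ s\in\bb{R},\ n\perp\gamma(s),\gamma'(s),\ |n|<\tfrac1{10}\}.$$
For $x=a\gamma(s)+n\in\ca{T}$, the function $s'\mapsto\ip{x}{\gamma(s')}$ has a critical point at $s$, with value $a$. Its second derivative is less than $-\frac25$ for $|s'-s|\leq\frac12$. Elsewhere it is at most $ae^{-1/8}+\frac1{10}<a$. So $(a,s,n)$ is determined by $x$.

By the implicit function theorem applied to $\ip{x}{\gamma'(s)}=0$, the set $\ca{T}$ is open and $a,s,n$ are smooth on it. We have
$$\nabla a=\gamma(s),\qquad\nabla s=\gamma'(s)/\omega,\qquad\omega:=-\ip{x}{\gamma''(s)}\geq\tfrac45.$$
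It follows that all their derivatives of positive order are bounded. The subset $\ca{T}':=\{\frac32\leq a\leq\frac92,\ |n|\leq\frac1{20}\}$ is closed in $H'$. Indeed, if $x_j\in\ca{T}'$ and $x_j\to x$, then $\ip{x}{\gamma(s(x_j))}\geq1$ for large $j$, so $s(x_j)$ is bounded.

Choose a smooth map $V=V_1+iV_2:[1,5]\times\bb{R}\to\bb{C}$ as follows. Put $V(a,s):=a$ if $s\leq-1$ or $a\notin[2,4]$. For $s\geq1$ put $V(a,s):=ae^{2\pi i\theta(a)}$, where $\theta=1$ near $[1,2]$ and $\theta=0$ near $[4,5]$. The winding number along the boundary of $[2,4]\times[-1,1]$ is $1$. So we can extend $V$ over this rectangle with a single zero at $(3,0)$, near which $V=(a-3)+3is$.

Let $\zeta$ be a smooth function of $|n|^2$ which is $1$ near $0$ and vanishes for $|n|\geq\frac1{30}$. Put
$$K:=\zeta\cdot\bigl((V_1-a)\gamma(s)+V_2\gamma'(s)\bigr)$$
on $\ca{T}$, and $K:=0$ elsewhere. Let $\zeta'$ be a smooth function of $(a,|n|^2)$, supported in $\ca{T}'$ and equal to $1$ near $\{2\leq a\leq4,\ |n|\leq\frac1{30}\}$. Since $\nabla s=\cos s\,\nabla\sin s-\sin s\,\nabla\cos s$, we may take
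$$(h_1,\dots,h_6):=\bigl(\zeta(V_1-a),\ \zeta V_2\omega\cos s,\ -\zeta V_2\omega\sin s,\ \zeta'a,\ \zeta'\sin s,\ \zeta'\cos s\bigr).$$

The first property is clear. Near $p:=3\gamma(0)$ we have $x+K(x)=x-3\gamma(s)+3s\gamma'(s)=x-p+O(s^2)$, which gives the second. Finally, $|x+K(x)|\geq|n|$ on $\ca{T}$, and $|x+K(x)|^2=|V|^2+|n|^2$ where $\zeta=1$. As $V$ is independent of $s$ on each end of the strip, the third property follows.
\end{proof}

\subsection{The conformal perturbation}

All the homomorphisms and homotopies below are graded. We therefore work in $KK^{\bb{Z}_2}$, with $\bb{Z}_2$ acting by the gradings. Vanishing there implies vanishing in both graded and ungraded $KK$-theory.

\begin{pro}\label{one scale}
Let $(\M,g)$ be connected and infinite-dimensional. Let $o\in\M$, $l\in\bb{N}$ and $\eta,\vep_0\in(0,1)$. There is a smooth function $\varphi$ supported in $\bb{B}(o,\eta)$, with $\|\varphi\|_{C^l}<\eta$, which has the following property. For any metric equal to $(1+\varphi)g$ on $\bb{B}(o,\eta)$, and any radius function with $\vep(o)\geq\vep_0$, we have $[\beta_y]=0$ in $KK^{\bb{Z}_2}(\Sa,\A)$ for all $y$.
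\end{pro}
\begin{proof}
Write $T_o\M=\bb{R}^6\oplus H'$ and $x=(u,x')$, and let $e_j$ be the standard basis of $\bb{R}^6$. Take $h_j$, $K$ and $p$ from Lemma \ref{sources}. Fix $R:=8(1+\sup|K|)$ and $k:=l+4$.

\medskip\noindent
\underline{$(a)$ The function $\varphi$.} Put
$$\phi_j(x'):=\frac{2}{k!\,(k-2)!}\,\frac{d^{k-1}}{d\tau^{k-1}}\Big|_{\tau=1}\bigl(\tau^{k-1}h_j(\tau x')\bigr).$$
The same derivative taken at $\tau$ instead of $1$ gives $\phi_j(\tau x')$. So Taylor's formula for $\tau^{k-1}h_j(\tau x')$ reads
\begin{equation}\label{taylor}
\frac{k!}{2}\int_0^1(1-\tau)^{k-2}\phi_j(\tau x')\,d\tau=h_j(x').
\end{equation}
Let $\phi$ be $\sum_ju_j^{k-2}\phi_j(x')$ times a smooth function of $|x|^2$ which is $1$ for $|x|\leq3R$ and $0$ for $|x|\geq4R$. For small $\lambda>0$ we define
$$\varphi(\exp_o\lambda x):=\lambda^{k-3}\phi(x).$$
It is supported in $\bb{B}(o,\eta)$, and $\|\varphi\|_{C^l}=O(\lambda)$.

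\medskip\noindent
\underline{$(b)$ The perturbed distance.} Divide all lengths, as well as $t$ and $\vep$, by $\lambda$. This changes neither $\A$ nor the Bott classes. For small $\lambda$, the new radius function exceeds $10R$ on $\{|x|\leq3R\}$. In the coordinate $x$, the new metric on $\{|x|<20R\}$ is
$$(1+\mu\phi(x))\,g(\lambda x),\qquad\mu=\lambda^{k-3},$$
where $g(\cdot)$ is the original metric in normal coordinates.

Regard $\lambda$ and $\mu$ for a moment as independent small real parameters. Let $F(\lambda,\mu;x,y)$ be half the squared distance, for $|x|,|y|<3R$. Paths leaving $\{|x|<20R\}$ are too long to affect it. At $\lambda=\mu=0$ the metric is flat, and its derivatives in $(\lambda,\mu,x)$ up to any fixed order are bounded for small parameters. So the exponential maps are uniformly close to the flat ones. By the inverse function theorem and the Gauss lemma, $F$ is smooth, with bounded derivatives up to order $k+3$.

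Let $\rho$ refer to the original metric. For $\lambda>0$ we have $F(\lambda,0;x,y)=\lambda^{-2}\rho(\exp_o\lambda x,\exp_o\lambda y)$. So the derivatives of $F(\lambda,0)$ in $(x,y)$ of orders $k$ and $k+1$ are $O(\lambda^{k-2})$. The first variation of energy gives
$$\partial_\mu F(0,0;x,y)=\tfrac12|x-y|^2\int_0^1\phi((1-\tau)y+\tau x)\,d\tau.$$
For $y=\theta e_j$ this is a polynomial of degree at most $k$ in $\theta$, and its $k$-th derivative is $h_j(x')$ by \eqref{taylor}. Moreover
$$F(\lambda,\mu)=F(\lambda,0)+\mu\,\partial_\mu F(0,0)+O(\mu\lambda+\mu^2)\qquad\text{in }C^{k+1}.$$
Setting $\mu=\lambda^{k-3}$ again, we obtain
\begin{equation}\label{recover}
\widehat{h}_j(x):=\frac1\mu\,\frac{d^k}{d\theta^k}\Big|_{\theta=0}F(\lambda,\mu;x,\theta e_j)=h_j(x')+O(\lambda)\qquad\text{in }C^1(\{|x|<3R\}).
\end{equation}

\medskip\noindent
\underline{$(c)$ The vector field belongs to the algebra.} From now on $r_y$, $C_y$ and $\nabla$ refer to the new metric. Let $\ca{D}$ be the set of bounded Clifford sections $a$ on $U(0,2R)$ such that $\zeta(r_0)a\in\A$ for all $\zeta\in C_c[0,2R)$. It is a unital $C^*$-algebra, and it contains $C_y$ and $r_y^2$ for $|y|\leq R$.

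The function $\mu\widehat{h}_j$ is a uniform limit of $k$-th difference quotients of $\frac12r^2_{\theta e_j}$ in $\theta$. Its gradient is the uniform limit of the same quotients of $C_{\theta e_j}$. Hence
$$W:=C_0+\sum_{i=1}^3\widehat{h}_i\nabla\widehat{h}_{3+i}\in\ca{D}.$$
As $\lambda\to0$, the $C_y$ and $r_y$ converge uniformly to their flat values. By \eqref{recover}, $W$ converges uniformly to $(u,\,x'+K(x'),\,t)$.

By Lemma \ref{sources} and the choice of $R$, we can therefore fix $\delta\in(0,\frac12)$, then $c>0$, and then $\lambda$, so that
\begin{itemize}
\item $|W-C_y|\leq\frac12r_y$ on the shell $\{b/2\leq r_y<b\}$, for $(y,b)=(0,R)$, $(0,\delta)$ and $(p,\delta)$;
\item $|W|\geq c$ on $U(0,R)\setminus\bigl(U(0,\delta/2)\cup U(p,\delta/2)\bigr)$.
\end{itemize}

\medskip\noindent
\underline{$(d)$ Counting the zeros.} Fix $0<r<\min\{c,\delta/4\}$. For each of the three pairs $(y,b)$, let $\alpha_{y,b}(f)$ be $f(W/r)$ on $U(y,b)$ and zero elsewhere. It vanishes on the shell, so it is the product of $f(W/r)\in\ca{D}$ with a cut-off function of $r_y$. Hence $\alpha_{y,b}$ is a graded $*$-homomorphism $\Sa\to\A$.

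Along the segment from $W$ to $C_y$, the norm on the shell stays at least $b/4>r$. So $\alpha_{y,b}$ is homotopic to $\beta_y^r$. On the other hand, the lower bound on $|W|$ shows that $\alpha_{0,R}$ is the orthogonal sum of $\alpha_{0,\delta}$ and $\alpha_{p,\delta}$. Therefore
$$[\beta_0]=[\beta_0]+[\beta_p],$$
and $[\beta_p]=0$. All the $\beta_y$ are homotopic, since $\M$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Choose disjoint balls $\bb{B}(o_j,\eta_j)\subseteq\bb{B}(o,\eta/2)$ for $j\geq2$, with $o_j\to o$ and $\eta_j<2^{-j}\eta$. Apply Proposition \ref{one scale} to each of them, with $l+j$ in place of $l$ and $\vep_0=1/j$. The sum $\varphi$ of the resulting functions is smooth, and $\|\varphi\|_{C^l}<\eta$. A radius function for $(1+\varphi)g$ satisfies $\vep(o_j)\geq1/j$ for large $j$, so $[\beta_y]=0$.

It follows that $\Phi$ kills the class of a point. It also follows that every symbol has rank zero, so $1$ is not in the image of $\sigma$.
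\end{proof}

\begin{cor}\label{hadamard}
For every $\eta\in(0,1)$ there is a complete, simply connected, separable Hilbert manifold, with sectional curvature in $[-1-\eta,-1+\eta]$, for which the Bott homomorphism of \cite{GWY} is zero in $KK$-theory. It is a Hilbert--Hadamard space which has no Dirac element and is not admissible.
\end{cor}
\begin{proof}
Apply Theorem \ref{main}(3) to infinite-dimensional real hyperbolic space, with $\varphi$ sufficiently small in $C^2$. The new metric is complete and has the stated curvature. In this case every derivative of $\varphi$ is bounded, so $\vep=\infty$ is a radius function. Since $[\beta_y]=0$, no class in $KK(\A,\Sa)$ has product $1$ with it. On an admissible space $\beta_y$ is injective in $K$-theory \cite{GWY}, so our manifold is not admissible.
\end{proof}

\begin{thebibliography}{GWY}
\bibitem[BHS]{BHS} P. Baum, N. Higson and T. Schick, On the equivalence of geometric and analytic $K$-homology, Pure Appl. Math. Q. 3 (2007).
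\bibitem[BS]{BS} Y. Benyamini and Y. Sternfeld, Spheres in infinite-dimensional normed spaces are Lipschitz contractible, Proc. Amer. Math. Soc. 88 (1983).
\bibitem[BL]{BL} H. Brezis and E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, Proc. Amer. Math. Soc. 88 (1983).
\bibitem[DEM]{DEM} I. Dell'Ambrogio, H. Emerson and R. Meyer, An equivariant Lefschetz fixed-point formula for correspondences, Doc. Math. 19 (2014), arXiv:1303.4777.
\bibitem[Dix]{Dix} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.
\bibitem[DT]{DT} D. Dumitra\c{s}cu and J. Trout, On $C^*$-algebras and $K$-theory for infinite-dimensional Fredholm manifolds, Topology Appl. 153 (2006), arXiv:math/0411495.
\bibitem[Eli]{Eli} H. El\'{\i}asson, Geometry of manifolds of maps, J. Differential Geom. 1 (1967).
\bibitem[Fre]{Fre} P. Freyd, Stable homotopy, in \emph{Proceedings of the Conference on Categorical Algebra (La Jolla, 1965)}, Springer, 1966.
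\bibitem[GWY]{GWY} S. Gong, J. Wu and G. Yu, The Novikov conjecture, the group of volume preserving diffeomorphisms and Hilbert--Hadamard spaces, Geom. Funct. Anal. 31 (2021), arXiv:1811.02086.
\bibitem[HK]{HK} N. Higson and G. Kasparov, $E$-theory and $KK$-theory for groups which act properly and isometrically on Hilbert space, Invent. Math. 144 (2001).
\bibitem[HKT]{HKT} N. Higson, G. Kasparov and J. Trout, A Bott periodicity theorem for infinite dimensional Euclidean space, Adv. Math. 135 (1998).
\bibitem[Ill]{Ill} S. Illman, Restricting the transformation group in equivariant CW complexes, Osaka J. Math. 27 (1990).
\bibitem[Kas]{Kas} G. Kasparov, Equivariant $KK$-theory and the Novikov conjecture, Invent. Math. 91 (1988).
\bibitem[MN]{MN} R. Meyer and R. Nest, The Baum--Connes conjecture via localisation of categories, Topology 45 (2006).
\bibitem[Opi]{Opi} Z. Opial, Weak convergence of the sequence of successive approximations for nonexpansive mappings, Bull. Amer. Math. Soc. 73 (1967).
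\bibitem[Phi]{Phi} N. C. Phillips, Representable $K$-theory for $\sigma$-$C^*$-algebras, $K$-Theory 3 (1989).
\bibitem[Seg]{Seg} G. Segal, Equivariant $K$-theory, Publ. Math. IH\'ES 34 (1968).
\bibitem[T1]{T1} D. Takata, $LT$-equivariant index from the viewpoint of $KK$-theory, arXiv preprint, September 2017.
\bibitem[T2]{T2} D. Takata, Topological aspects of the equivariant index theory of infinite-dimensional $LT$-manifolds, arXiv:2007.08899.
\bibitem[T3]{T3} D. Takata, An index theorem for loop spaces, arXiv:2208.12129.
\bibitem[T4]{T4} D. Takata, Geometric $K$-homology and operator $K$-theory for Hilbert manifolds, arXiv:2608.26560.
\bibitem[Tho]{Tho} K. Thomsen, The universal property of equivariant $KK$-theory, J. Reine Angew. Math. 504 (1998).
\bibitem[Tro]{Tro} J. Trout, A Thom isomorphism for infinite rank Euclidean bundles, Homology Homotopy Appl. 5 (2003).
\end{thebibliography}
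\end{document}
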